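\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cB{\mathcal{B}}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}

\begin{document}

\title{Polynomials with a common basin of infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:\cM_d\to\cB_d$ be the map which remembers only the dynamics of a degree $d$ polynomial on its basin of infinity. DeMarco and Pilgrim proved that $\pi$ is continuous and proper, has connected fibers, and is a homeomorphism on the shift locus. We give a short proof of their theorem. The polynomials with prescribed dynamics above a regular level of the Green's function are all joined by paths to one distinguished polynomial. The paths come from two standard facts of several complex variables, applied to the B\"ottcher coordinates of the critical orbits. No model surfaces, gluing, or structural stability are needed.
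\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\geq2$. For a complex polynomial $f$ of degree $d$, the points with unbounded orbit make up a connected open set $X(f)$, the {\em basin of infinity}. The remaining points form the {\em filled Julia set} $K(f)$. Sometimes the restriction $f:X(f)\to X(f)$ determines $f$, and sometimes it says very little: all polynomials with $K(f)$ connected have conformally conjugate restrictions. This article concerns the set of polynomials which share a given restriction.

\subsection{The theorem of DeMarco and Pilgrim}
Write $\cM_d$ for the space of degree $d$ polynomials modulo affine conjugacy, and $\cB_d$ for the set of their restrictions $f|X(f)$ modulo conformal conjugacy. Each basin carries a natural flat metric, and these metrics give $\cB_d$ a Gromov-Hausdorff topology, defined in \S\ref{topology}. The {\em shift locus} $\cS_d\subset\cM_d$ is the set where every critical point escapes to infinity. We give a new proof of the following result.

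\begin{theorem}[{\cite[Theorem 1.1]{DP}}]\label{main}
The restriction map
$$\pi:\cM_d\to\cB_d$$
is continuous and proper, each of its fibers is connected, and it sends $\cS_d$ homeomorphically onto its image.
\end{theorem}

The difficulty lies in the connectedness of the fibers. Let $G_f$ be the Green's function of a monic and centered polynomial $f$. For $t>0$, let $B(f,t)$ be the set of monic and centered polynomials $g$ for which there is a conformal conjugacy $\{G_f>t\}\to\{G_g>t\}$ tangent to the identity at infinity. The fiber through $f$ is the image in $\cM_d$ of the nested intersection $\bigcap_{t>0}B(f,t)$, so its connectedness follows from the next statement.

\begin{theorem}\label{paths}
If $t>0$ is a regular value of $G_f$, then $B(f,t)$ is compact and path-connected.
\end{theorem}

\subsection{Critical coordinates and a sketch of the proof}
Call $G_g(z)$ the {\em height} of $z$. To an escaping critical point of $g$ we attach one complex number, the B\"ottcher coordinate of a high iterate. A path starting in $B(f,t)$ stays there if each critical point either keeps its coordinate or remains at height at most $t$. This reduces the problem to one about holomorphic functions on open subsets of $\C^{d-1}$, which we solve in three steps.

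\begin{enumerate}
\item {\em Raise.} Freeze the coordinates of the critical points of height at least $t$. If some critical point is lower, this leaves an analytic set of positive dimension. Such a set is not compact, so we can travel in it until one more critical point reaches height $t$. Repeat until none is lower.
\item {\em Rotate.} The critical points of height $t$ now have their images on the circles of height $dt$. By lifting a path of coordinates, slide these images to one chosen point on each circle.
\item {\em Compare.} A pullback argument shows that only one member of $B(f,t)$ has its critical values in this position.
\end{enumerate}

\subsection{Earlier work and other remarks}
From \cite{DP} we take the sets $B(f,t)$ and the plan of bringing the low critical points up to height $t$. The idea of merging critical values by path lifting also appears there, in a non-dynamical setting \cite[Lemma 2.2]{DP}. To carry out the plan, DeMarco and Pilgrim introduce spaces of branched covers between translation surfaces, glue these covers into a basin, and prove that gluing is continuous. This treats the part of $B(f,t)$ in the shift locus. For the other polynomials they use the density of structural stability and quasiconformal deformations on $K(f)$. The resulting paths may leave $B(f,t)$, so they also need gluing in families and a further limit, which yields connectedness \cite[Lemma 6.4]{DP}.

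The four lemmas of our Section \ref{moving} replace these constructions, which occupy \cite[\S\S4--6]{DP}. The main saving is in step (1), which treats slowly escaping and non-escaping critical points alike and never leaves $B(f,t)$. We do not recover their description of the polynomials in $B(f,t)$ with no critical point below height $t$ as a product of spaces of models.

Our tools have their own history. The B\"ottcher coordinate of a critical value was used as a parameter by Douady and Hubbard \cite{DH}, and in higher degrees in \cite{BH,Kiwi,DF}. He and Nie \cite{HN} use the same coordinates as we do on the shift locus, including the finiteness of their fibers. Lemma \ref{constant} is a complex counterpart of a non-Archimedean theorem of Kiwi and Nie \cite[Theorem C]{KN}, who use a version of it to perturb certain polynomials into the shift locus. Arguments which force a critical point to escape by the maximum principle are familiar in bifurcation theory; compare \cite{DF}. The pullback argument is the standard one of Thurston and Sullivan, and the injectivity of $\pi$ on $\cS_d$ was known before \cite{DP}; see \cite[Lemma 3.2]{BDK}.

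\subsection{Outline}
Section \ref{background} lists the standard facts that we use; no result of \cite{DP} is assumed. Section \ref{basins} treats the topology of $\cB_d$. Section \ref{moving} carries out the three steps above and is independent of that topology. The two theorems are deduced in Section \ref{conclusion}.

\section{Polynomials and analytic sets}\label{background}

In this section we fix notation and state the background results.

\subsection{Parameter spaces}
Let $\cP_d\cong\C^{d-1}$ be the space of monic and centered polynomials of degree $d$. The space $\cM_d$ is its quotient under the conjugations $f(z)\mapsto\zeta^{-1}f(\zeta z)$ with $\zeta^{d-1}=1$. The quotient map $f\mapsto[f]$ is open and proper.

A {\em marking} of $f$ is a list $c_1,\dots,c_{d-1}$ of its critical points with multiplicity. A marked polynomial is determined by $f(0)$ and the $c_i$, which are subject only to $\sum c_i=0$. So the marked polynomials form a space $\cP_d^\times\cong\C^{d-1}$, and the map $\cP_d^\times\to\cP_d$ is proper.

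\subsection{Heights and B\"ottcher coordinates}
Put $G_f(z)=\lim d^{-n}\log^+|f^n(z)|$, and let $M(f)$ and $m(f)$ be the largest and smallest heights of critical points of $f$. For $t\geq0$, put $X_t(f)=\{G_f>t\}$. The following hold for $f\in\cP_d$. See \cite[\S\S1, 3]{BH} and \cite[\S9]{Milnor} for the first three, and \cite[\S V.2]{CG} for the last.

\begin{itemize}
\item[(P1)] $G_f(z)$ is continuous in $(f,z)$. It vanishes on $K(f)$, is positive and harmonic on $X(f)$, and satisfies $G_f\circ f=d\cdot G_f$. As $z\to\infty$ we have $G_f(z)-\log|z|\to0$, locally uniformly in $f$.
\item[(P2)] There is a conformal isomorphism $\phi_f:X_{M(f)}(f)\to\{\log|w|>M(f)\}$, holomorphic in $(f,z)$, with
$$\phi_f\circ f=(\phi_f)^d,\qquad \log|\phi_f|=G_f,\qquad \phi_f(z)=z+O(1/z).$$
Every conformal germ fixing $\infty$ and conjugating $f$ to $w^d$ equals $\zeta\phi_f$ with $\zeta^{d-1}=1$.
\item[(P3)] The function $M:\cP_d\to[0,\infty)$ is continuous and proper.
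\item[(P4)] If $m(f)>0$, then $K(f)$ is the Julia set of a hyperbolic map, and so has zero area.
\end{itemize}

By the maximum principle $X_t(f)$ has no bounded component, so it is connected. The critical points of $G_f$ in $X(f)$ are the escaping critical points of $f$ and their iterated preimages. Call $t>0$ {\em regular for $f$} if none of these has height $t$. The non-regular values can accumulate only at $0$, and if $t$ is regular then so is $dt$. For regular $t$, the set $\{G_f\leq t\}$ is a compact surface with analytic boundary and connected complement. It is therefore a finite union of disjoint closed disks.

\subsection{Two facts from several complex variables}
All of our paths of polynomials come from the following statements.

\begin{itemize}
\item[(A1)] Let $V$ be a connected component of the common zero set of fewer than $n$ holomorphic functions on an open subset of $\C^n$. Then $V$ is path-connected and not compact.
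\item[(A2)] Under a proper holomorphic map between open subsets of $\C^n$, every path in the target has a lift starting at any given preimage of its initial point.
\end{itemize}

For (A1), analytic sets are locally path-connected, $V$ has positive dimension, and compact analytic sets in $\C^n$ are finite \cite[Chapter 1]{Chirka}. For (A2), the map is open and has finite fibers \cite[\S15.1]{Rudin}. Over the image of the path it restricts to an open map with finite fibers between compact metric spaces, and such maps lift paths \cite[Theorem 2]{Floyd}.

\section{The space of basins}\label{basins}

Here we describe the fibers of $\pi$, and we prove that $\pi$ is continuous and proper.

\subsection{The set $B(f,t)$}
Let $f,g\in\cP_d$ and $t>0$. A {\em $t$-equivalence} from $f$ to $g$ is a conformal isomorphism $h:X_t(f)\to X_t(g)$ which equals $\phi_g^{-1}\circ\phi_f$ near infinity. By the identity principle, it is unique and satisfies
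$$h\circ f=g\circ h,\qquad G_g\circ h=G_f.$$
Thus $h$ matches the critical points of $f$ and $g$ above height $t$, with their multiplicities, and a value greater than $t$ is regular for $f$ exactly when it is regular for $g$. In particular
\begin{equation}\label{bound}
\max\{t,M(g)\}=\max\{t,M(f)\},
\end{equation}
and $\phi_g\circ h=\phi_f$ above this height. The set $B(f,t)\subset\cP_d$ consists of the polynomials which are $t$-equivalent to $f$. It shrinks as $t$ decreases.

\begin{lemma}\label{fibers}
Each $B(f,t)$ is compact. The fiber of $\pi$ through $[f]$ is the image of $\bigcap_{t>0}B(f,t)$ in $\cM_d$.
\end{lemma}

\begin{proof}
By \eqref{bound} and (P3), the set $B(f,t)$ is bounded. Suppose $g_n\to g$, and let $h_n$ be a $t$-equivalence from $f$ to $g_n$. Since these maps preserve heights, Montel's theorem gives subsequential limits of $h_n$ on $X_t(f)$ and of $h_n^{-1}$ on $X_t(g)$. The limits preserve heights, so they map $X_t(f)$ to $X_t(g)$ and back. Near infinity they are $\phi_g^{-1}\circ\phi_f$ and its inverse. Hence they are mutually inverse everywhere, and $g\in B(f,t)$.

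If $g\in B(f,t)$ for all $t$, the $t$-equivalences fit together into a conjugacy $X(f)\to X(g)$. Conversely, let $h:X(f)\to X(g)$ be a conformal conjugacy. It is injective and $h(f^n(z))=g^n(h(z))\to\infty$, so it has a simple pole at infinity. By (P2), $\phi_g\circ h=\zeta\phi_f$ near infinity with $\zeta^{d-1}=1$, and hence $G_g\circ h=G_f$ on $X(f)$. So for every $t$, the map $\zeta^{-1}h$ restricts to a $t$-equivalence from $f$ to $\zeta^{-1}g(\zeta z)$.
\end{proof}

\subsection{The Gromov-Hausdorff topology}\label{topology}
The holomorphic form $\omega_f=2i\,\partial G_f$ defines a flat metric $|\omega_f|=|\nabla G_f|\,|dz|$ on $X(f)$, with cone points at its zeros. For $0<t<1$ with $M(f)<1/t$, let
$$Y_t(f)=\{t\leq G_f\leq1/t\},$$
and let $\rho_f$ be the path metric of $|\omega_f|$ on $Y_t(f)$. We call $\{G_f=1/t\}$ the {\em top circle}; its oriented arclength parameter is $\arg\phi_f$. Following gradient lines upward, we see that the distance from $z$ to the top circle is $1/t-G_f(z)$.

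An {\em $\eps$-conjugacy} is a relation $\Gamma\subset Y_t(f)\times Y_t(g)$ with these properties:
\begin{enumerate}
\item its projections are $\eps$-dense in $Y_t(f)$ and $Y_t(g)$;
\item $|\rho_f(x,x')-\rho_g(y,y')|<\eps$ for all $(x,y),(x',y')\in\Gamma$;
\item whenever $(x,y)\in\Gamma$ and $(f(x),g(y))\in Y_t(f)\times Y_t(g)$, some pair in $\Gamma$ is within $\eps$ of $(f(x),g(y))$ in each coordinate;
\item $\Gamma$ respects orientation, in the sense that it contains the graph of an orientation-preserving isometry between the top circles.
\end{enumerate}
For $t$ as above and regular for $f$, let $U_{t,\eps}(f)\subset\cB_d$ consist of the basins of those $g$ for which $M(g)<1/t$ and an $\eps$-conjugacy exists. This condition depends only on $\pi[f]$ and $\pi[g]$. In the {\em Gromov-Hausdorff topology}, the neighborhoods of $\pi[f]$ are generated by the sets $U_{t,\eps}(f)$.

\medskip\noindent{\bf Remark.}
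This is the definition of \cite[\S3.2]{DP}, with two conventions that are not spelled out there: condition (4), and the regularity of $t$. Without an orientation, the basins of $z^2+c$ and $z^2+\bar c$ could not be separated. At a non-regular $t$, the path metric can jump when a cone point leaves $Y_t$ through its lower boundary. We show below that the definition gives the quotient topology, in agreement with \cite[Lemma 3.3]{DP}.

\begin{lemma}\label{metrics}
Suppose $f_n\to f$ in $\cP_d$, and let $t<1$ be regular for $f$, with $M(f)<1/t$. Then $Y_t(f_n)\to Y_t(f)$ in the Hausdorff metric. If $x_n,y_n\in Y_t(f_n)$ tend to $x,y$, then $\rho_{f_n}(x_n,y_n)\to\rho_f(x,y)$.
\end{lemma}

\begin{proof}
Near $Y_t(f)$, the harmonic functions $G_{f_n}$ converge to $G_f$ with all derivatives. Both boundary levels are regular, so for large $n$ there are diffeomorphisms $\psi_n:Y_t(f)\to Y_t(f_n)$ tending to the identity in $C^1$. The length elements $\psi_n^*|\omega_{f_n}|$ then converge uniformly to $|\omega_f|$.

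Given $\delta>0$, surround the finitely many zeros of $\omega_f$ in $Y_t(f)$ by disjoint round disks. Take them so small that any choice of one chord in each has total length less than $\delta$, for both length elements and all large $n$. Off these disks, the ratio of the length elements tends uniformly to $1$. Any path can be shortcut so as to cross each disk at most once, along a chord. Hence the two path metrics on $Y_t(f)$ differ by at most $\delta+o(1)$, uniformly. Since $\rho_f$ is continuous, the lemma follows.
\end{proof}

\begin{prop}\label{proper}
The Gromov-Hausdorff topology is the quotient topology induced by $\pi$. The map $\pi$ is continuous, closed, and proper.
\end{prop}

\begin{proof}
Let $F$ be the fiber through $[f]$. We first prove two claims.

\smallskip
(a) {\em Each set $\pi^{-1}U_{t,\eps}(f)$ is a neighborhood of $F$.}
As $f$ may represent any point of $F$, it suffices to consider a sequence $f_n\to f$. Put
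$$\Gamma_n=\{(x,y)\in Y_t(f)\times Y_t(f_n):|x-y|\leq\delta_n\}.$$
Let $\delta_n\to0$ slowly enough that $\Gamma_n$ projects onto both factors and contains the graph of $\phi_{f_n}^{-1}\circ\phi_f$ over the top circle. Then (1) and (4) hold. Lemma \ref{metrics} and compactness give (2) and (3) for large $n$.

\smallskip
(b) {\em Each open set $W\supset F$ contains a finite intersection of the sets $\pi^{-1}U_{t,\eps}(f)$.}
If not, there is a sequence $[g_n]\notin W$ which eventually lies in each of these sets with $t$ and $\eps$ rational. The numbers $M(g_n)$ are bounded, so we may assume $g_n\to g$, where $[g]\notin W$.

Take any sufficiently small rational $t$ which is regular for both $f$ and $g$. There are $\eps_n$-conjugacies $\Gamma_n\subset Y_t(f)\times Y_t(g_n)$ with $\eps_n\to0$, and along a subsequence their closures have a Hausdorff limit in $\C^2$. By (1), (2) and Lemma \ref{metrics}, the limit is the graph of an isometry $h$ of $Y_t(f)$ onto $Y_t(g)$. By (4), $h=\phi_g^{-1}\circ(\zeta\phi_f)$ on the top circle, for some $|\zeta|=1$. It follows that $h$ preserves heights and orientation. In flat charts it is a Euclidean motion, and the cone points are removable, so $h$ is conformal in the interior. The formula on the top circle extends it to a conformal isomorphism $X_t(f)\to X_t(g)$.

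By (3), $h\circ f=g\circ h$ on the nonempty open set $\{t<G_f<1/(dt)\}$, and hence on $X_t(f)$. Thus $\zeta^{d-1}=1$ and $\zeta^{-1}g(\zeta z)\in B(f,t)$. Some value of $\zeta$ occurs for arbitrarily small $t$, so $[g]\in F$ by Lemma \ref{fibers}. This contradiction proves (b).

\smallskip
Now give $\cB_d$ the quotient topology. If a closed set $C\subset\cM_d$ misses a fiber $F$, then by (a) and (b) it misses a neighborhood of $F$ which is a union of fibers. So $\pi^{-1}(\pi(C))$ is closed, and $\pi$ is a closed map. Its fibers are compact by Lemma \ref{fibers}, so it is proper. For any open $W\supset F$, the set $\pi(W)$ contains the open neighborhood $\cB_d\setminus\pi(\cM_d\setminus W)$ of $\pi[f]$. So by (a) the sets $U_{t,\eps}(f)$ are neighborhoods of $\pi[f]$, and by (b) they generate all of its neighborhoods.
\end{proof}

\section{Moving the critical values}\label{moving}

In this section we join every member of $B(f,t)$ to a single polynomial. Fix $f\in\cP_d$ and a value $t$ which is regular for $f$. Put $T=\max\{t,M(f)\}$, and fix an integer $N\geq1$ with $d^Nt>T$. Recall from \eqref{bound} that $M\leq T$ on $B(f,t)$.

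\subsection{Critical coordinates}
For a marked polynomial $p\in\cP_d^\times$ with critical points $c_i=c_i(p)$, write
$$G_i(p)=G_p(c_i),\qquad \Phi_i(p)=\phi_p(p^N(c_i)).$$
The function $\Phi_i$ is defined and holomorphic on the open set
$$\Omega_i=\{p\in\cP_d^\times:d^NG_i(p)>M(p)\},$$
where it satisfies $\log|\Phi_i|=d^NG_i$. By the choice of $N$,
\begin{equation}\label{defined}
G_i(p)\geq t\ \text{ and }\ M(p)\leq T\quad\Longrightarrow\quad p\in\Omega_i.
\end{equation}

\begin{lemma}\label{constant}
Let $g_s$, $0\leq s\leq1$, be a path of marked polynomials with $g_0\in B(f,t)$. Suppose that each index $i$ satisfies at least one of the following:
\begin{itemize}
\item[(i)] $G_i(g_s)\leq t$ for all $s$;
\item[(ii)] the path lies in $\Omega_i$, and $\Phi_i(g_s)$ is constant.
\end{itemize}
Then there are $t$-equivalences $h_s$ from $g_0$ to $g_s$, with $h_s(z)$ continuous in $(s,z)$. In particular, the path lies in $B(f,t)$.
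\end{lemma}

\begin{proof}
The hypotheses give $M(g_s)\leq T$. Therefore
$$F_s=\phi_{g_s}\circ g_s^N:\ X_t(g_s)\to A=\{\log|w|>d^Nt\}$$
is a proper holomorphic map of degree $d^N$. If $z$ is a critical point of $F_s$, then $g_s^k(z)=c_i(g_s)$ for some $i$ and some $0\leq k<N$. This critical point has height greater than $t$, so $i$ satisfies (ii), and
$$F_s(z)^{d^k}=\Phi_i(g_s)=\Phi_i(g_0).$$
Hence one finite set $Z\subset A$ contains the critical values of all the maps $F_s$.

For $w\in A\setminus Z$, the $d^N$ roots of $g_s^N(z)=\phi_{g_s}^{-1}(w)$ are simple and vary continuously with $(s,w)$. They form a covering space of $[0,1]\times(A\setminus Z)$. Following the roots from time $0$ to time $s$ gives bijections
$$h_s:F_0^{-1}(A\setminus Z)\to F_s^{-1}(A\setminus Z),\qquad F_s\circ h_s=F_0,$$
which are continuous in $(s,z)$ and holomorphic in $z$. They preserve heights, so they and their inverses are bounded near the finitely many omitted points. Thus they extend to conformal isomorphisms $X_t(g_0)\to X_t(g_s)$, still continuous in $(s,z)$ by Cauchy's formula. Finally, for $z$ near infinity, $s\mapsto\phi_{g_s}^{-1}(\phi_{g_0}(z))$ is a continuous root over $w=F_0(z)$ which starts at $z$. So it equals $h_s(z)$.
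\end{proof}

\subsection{Raising the low critical points}
The next lemma makes no distinction between escaping and non-escaping critical points.

\begin{lemma}\label{raise}
Every $g\in B(f,t)$ is joined by a path in $B(f,t)$ to a polynomial whose critical points all have height at least $t$.
\end{lemma}

\begin{proof}
Mark $g$ and let $J=\{i:G_i(g)\geq t\}$. By induction, it suffices to find a path which enlarges $J$ when $|J|<d-1$. Put $\Omega_J=\bigcap_{i\in J}\Omega_i$, which is all of $\cP_d^\times$ if $J$ is empty. Let $V$ be the component containing $g$ of
$$\{p\in\Omega_J:\Phi_i(p)=\Phi_i(g)\text{ for all }i\in J\}.$$
It is closed in $\Omega_J$, and by (A1) it is path-connected and not compact. On the other hand,
$$C=\{p\in\cP_d^\times:G_i(p)=G_i(g)\text{ for }i\in J,\ \ G_i(p)\leq t\text{ for }i\notin J\}$$
is a compact subset of $\Omega_J$, by (P3) and \eqref{defined}. So $V$ is not contained in $C$. The heights $G_i$ with $i\in J$ are constant on $V$, so some $p\in V$ has $G_j(p)>t$ for some $j\notin J$.

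Follow a path in $V$ from $g$ toward $p$, and stop at the first time that some $G_i$ with $i\notin J$ equals $t$. By Lemma \ref{constant}, the stopped path lies in $B(f,t)$. At its endpoint, the set $J$ has grown.
\end{proof}

\subsection{Rotating the critical values}
The level set $\{G_f=dt\}$ is a finite union of disjoint circles. Choose one point on each, and call the resulting set $E$. For $g\in B(f,t)$, let $E_g$ be the image of $E$ under the $t$-equivalence from $f$ to $g$. We say that $g$ is {\em pinned} if $g(c)\in E_g$ for every critical point $c$ of $g$ of height at most $t$. Note that a pinned polynomial has $m(g)\geq t$.

\begin{lemma}\label{rotate}
Every $g\in B(f,t)$ with $m(g)\geq t$ is joined by a path in $B(f,t)$ to a pinned polynomial.
\end{lemma}

\begin{proof}
Mark $g$. By \eqref{defined}, it lies in the domain of the holomorphic map
$$\Phi=(\Phi_1,\dots,\Phi_{d-1}):\ \bigcap_i\Omega_i\to\{w\in\C^{d-1}:|w_i|^{d^N}>|w_j|\text{ for all }i,j\}.$$
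This map is proper. Indeed, if $\Phi(p_n)$ converges to a point $w$ of the target, then by (P3) a subsequence of $p_n$ converges in $\cP_d^\times$. The limit has critical heights $d^{-N}\log|w_i|$, so it lies in every $\Omega_i$.

If $G_i(g)=t$, choose a path $\gamma_i:[0,1]\to\{G_g=dt\}$ from $g(c_i)$ to a point of $E_g$, and put $w_i(s)=\phi_g(g^{N-1}(\gamma_i(s)))$. If $G_i(g)>t$, put $w_i(s)=\Phi_i(g)$. Each $|w_i(s)|$ is constant, so $w(s)$ is a path in the target of $\Phi$, starting at $\Phi(g)$. By (A2), it lifts to a path $g_s$ with $g_0=g$. All critical heights are constant along the lift, and Lemma \ref{constant} applies. So $g_s\in B(f,t)$, with $t$-equivalences $h_s$ from $g$ to $g_s$.

Suppose $G_i(g)=t$. Both $g_s(c_i(g_s))$ and $h_s(\gamma_i(s))$ are continuous solutions of
$$g_s^{N-1}(z)=\phi_{g_s}^{-1}(w_i(s)),$$
and they agree at $s=0$. The roots of this equation are simple, because their height $dt$ is regular for $g_s$. So the two solutions agree for all $s$. At $s=1$ we get $g_1(c_i(g_1))\in h_1(E_g)=E_{g_1}$.
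\end{proof}

\subsection{Rigidity}
It remains to see that all of these paths end at the same place. We use two basic properties of quasiconformal maps \cite{Ahlfors}. The $\kappa$-quasiconformal homeomorphisms of $\C$ with given values at two points form a compact family, and a quasiconformal map which is conformal almost everywhere is conformal.

\begin{lemma}\label{rigid}
The set $B(f,t)$ contains at most one pinned polynomial.
\end{lemma}

\begin{proof}
Let $g$ and $\tilde g$ be pinned, and let $h$ be the $t$-equivalence from $g$ to $\tilde g$, so that $h(E_g)=E_{\tilde g}$. Choose $u\in(t,dt)$ such that every value in $[t,u]$ is regular for $f$. Then every value in $(t,u]\cup[dt,du]$ is regular for $g$. Consequently, each disk of $\{G_g\leq du\}$ contains exactly one circle of height $dt$, and so exactly one point of $E_g$. Also, every critical point of $g$ in $\{G_g\leq u\}$ has height at most $t$, and so maps into $E_g$. The same statements hold for $\tilde g$.

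The map $h$ sends the analytic curves $\{G_g=u\}$ to the curves $\{G_{\tilde g}=u\}$, outer side to outer side. Filling in the disks they bound, we extend $h|\{G_g\geq u\}$ to a homeomorphism $H_0$ of $\C$ which is $\kappa$-quasiconformal for some $\kappa$. We claim that there are homeomorphisms $H_1,H_2,\dots$ of $\C$ with
\begin{equation}\label{pullback}
\tilde g\circ H_{n+1}=H_n\circ g,\qquad H_{n+1}=h\ \text{ on }\{G_g\geq u\}.
\end{equation}

Suppose $H_n$ is given, and let $\Delta$ be a disk of $\{G_g\leq u\}$. Then $D=g(\Delta)$ is a disk of $\{G_g\leq du\}$. Let $\tilde\Delta$ and $\tilde D$ be the disks bounded by $h(\partial\Delta)$ and $h(\partial D)$. The point $a$ of $E_g\cap D$ has height $dt>u$, so $H_n(a)=h(a)$, which is the point of $E_{\tilde g}\cap\tilde D$. Therefore both
$$H_n\circ g:\Delta\to\tilde D\qquad\text{and}\qquad\tilde g:\tilde\Delta\to\tilde D$$
restrict to connected coverings of $\tilde D\setminus\{h(a)\}$. Their degrees are equal, since $H_n\circ g=\tilde g\circ h$ on $\partial\Delta$. A punctured disk has only one connected covering of each finite degree, and it is cyclic. So there is an isomorphism of these coverings which agrees with $h$ at one point of $\partial\Delta$, and hence on all of $\partial\Delta$. It extends over the puncture to a homeomorphism $\Delta\to\tilde\Delta$, which we take as $H_{n+1}|\Delta$. This proves the claim.

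By \eqref{pullback} and induction, $H_n$ is $\kappa$-quasiconformal on $\C$ and conformal on $X_{u/d^n}(g)$. A subsequence converges to a quasiconformal homeomorphism $H$ of $\C$ which is conformal on $X(g)$. Since $m(g)>0$, the set $K(g)$ has zero area by (P4), so $H$ is affine. Near infinity $H(z)=h(z)=z+O(1/z)$. Thus $h$ is the identity near infinity, and $g=\tilde g$.
\end{proof}

\section{Proof that $\pi$ has connected fibers}\label{conclusion}

We now assemble the lemmas.

\begin{proof}[Proof of Theorem \ref{paths}]
The set $B(f,t)$ is compact by Lemma \ref{fibers}. By Lemmas \ref{raise} and \ref{rotate}, each of its path components contains a pinned polynomial. By Lemma \ref{rigid}, there is only one path component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{proper} shows that $\pi$ is continuous, closed, and proper.

Given $f\in\cP_d$, choose regular values $t_n$ decreasing to $0$. By Theorem \ref{paths}, the nested sets $B(f,t_n)$ are compact and connected, so their intersection is connected. By Lemma \ref{fibers}, its image in $\cM_d$ is the fiber through $[f]$. Hence every fiber is connected.

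Finally, suppose $[f]\in\cS_d$, and choose a regular $t<m(f)$. Every $g\in B(f,t)$ has all $d-1$ critical points above height $t$, so it is vacuously pinned. Lemma \ref{rigid} gives $B(f,t)=\{f\}$, and the fiber through $[f]$ is a single point. Thus $\pi$ is injective on $\cS_d$, and $\cS_d=\pi^{-1}(\pi(\cS_d))$. The restriction of a closed map to a full preimage is closed, so $\pi:\cS_d\to\pi(\cS_d)$ is a homeomorphism.
\end{proof}

\end{document}
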